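\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,bm,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal G}
\newcommand{\ep}{\varepsilon}
\newcommand{\cod}{\bm{c}}
\newcommand{\dom}{\bm{d}}
\newcommand{\one}{\bm{1}}
\newcommand{\Bco}{B^{\rm co}}
\newcommand{\KP}{\operatorname{KP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Span}{\operatorname{span}}

\title[Strongly graded Steinberg algebras]{A short proof of the characterisation\\ of strongly graded Steinberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clark, Hazrat, and Rigby proved that an ample groupoid is strongly graded if and only if its Steinberg algebra is. We give a short proof, in which a homogeneous function is reduced to zero by repeatedly subtracting a product of two homogeneous functions. It applies to every grading group and every ample groupoid, Hausdorff or not. We also shorten the deduction of their description of strongly graded Kumjian-Pask algebras.
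\end{abstract}

\maketitle

\section{Introduction}

A grading $A=\bigoplus_{\gamma\in\Gamma}A_\gamma$ of a ring by a group is \textit{strong} when $A_\gamma A_\delta=A_{\gamma\delta}$ for all $\gamma,\delta\in\Gamma$. By a theorem of Dade \cite{Dade}, this is the condition under which graded modules are recovered from their identity components by induction. It can be awkward to verify, since one must express each element of $A_{\gamma\delta}$ as a sum of products, with no indication of where to find the factors.

For Steinberg algebras \cite{Steinberg,CFST}, the question can be settled in the underlying groupoid. A grading of an ample groupoid $\G$ induces a grading of its Steinberg algebra $A=A_R(\G)$, and the main theorem of Clark, Hazrat, and Rigby \cite[Theorem 3.11]{CHR} states that one grading is strong exactly when the other is. The substance lies in passing from the groupoid to the algebra, and they do this in two ways. One proof combines Dade's Theorem for rings, an analogue for sheaves, and a graded equivalence between sheaves and modules. The other is direct. It factors each point of a compact open bisection, uses continuity of composition to fit a product of two bisections around that point, and selects $n$ of these products by compactness. It then expands their union into $2^n-1$ terms by inclusion-exclusion, and finds a new factorisation for each intersection that occurs. We know of no other proof in the literature; the extension to $C^*$-algebras in \cite{CDR}, for instance, quotes the theorem.

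Of the steps in the direct proof, we keep only the use of compactness. The rest is replaced by one observation. If $f$ has degree $\gamma\delta$ and $W$ is a compact open bisection of degree $\delta$, then the operation
\[
f\longmapsto f-(f*\one_{W^{-1}})*\one_W
\]
erases the values of $f$ over the domain of $W$, and it does not change $f$ modulo $A_\gamma A_\delta$. In a strongly graded groupoid, finitely many such operations erase everything. Overlaps look after themselves, because a value that has been erased stays erased. So there are no intersections to factor, no bisections to shrink or make disjoint, and no reduction to generators or local units.

The argument has several relatives. Multiplying by elements of $A_{\delta^{-1}}A_\delta$ is a standard way to establish strong grading; see \cite[Lemma 2.2]{CHR} and, for Leavitt path algebras, Lundstr\"om and \"Oinert \cite[Lemma 4.1]{LO}. The closest later result for groupoids is due to Steinberg and van Wyk \cite[Proposition 4.1]{SvW}, who show that $A$ is always nearly epsilon-strongly graded. In particular, each element of $A_\delta$ has a right identity in $A_{\delta^{-1}}A_\delta$. The device of applying one partial identity after another to a remainder is familiar from Tominaga's work on $s$-unital rings \cite{Tominaga}. We use none of these results. For the easy implication, from the algebra to the groupoid, we claim nothing new: it is the support argument of \cite{CHR}, which is also recorded in \cite{CDR}.

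Section \ref{prelim} contains the definitions. The theorem is proved in Section \ref{main}, using only those definitions and the formula for multiplying characteristic functions. In Section \ref{applications}, we apply it to graph algebras. There, a partition of a compact set replaces the construction of a boundary path in \cite[Lemma 4.7]{CHR}, which is the longest step in the original treatment of Kumjian-Pask algebras.

\section{Preliminaries}\label{prelim}

Throughout, $\Gamma$ is a discrete group with identity $\ep$, and $R$ is a commutative ring with $1\ne0$. (The zero ring has to be excluded, as the zero algebra is trivially strongly graded.) Our notation follows \cite{CHR}.

\subsection{Steinberg algebras}

Let $\G$ be a topological groupoid, with unit space $\G^{(0)}$ and with domain and codomain maps $\dom,\cod:\G\to\G^{(0)}$. The product $ab$ is defined when $\dom(a)=\cod(b)$. An \textit{open bisection} is an open set that each of $\dom$ and $\cod$ maps homeomorphically onto an open subset of $\G^{(0)}$. We call $\G$ \textit{ample} if $\G^{(0)}$ is Hausdorff and the set $\Bco(\G)$ of compact open bisections is a basis for the topology. We do not require $\G$ itself to be Hausdorff. The set $\Bco(\G)$ is closed under products and inverses, and $W^{-1}W=\dom(W)$ for each of its members $W$.

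The \textit{Steinberg algebra} $A_R(\G)$ is the $R$-span of the characteristic functions $\one_B:\G\to R$, for $B\in\Bco(\G)$, with multiplication
\begin{equation}\label{conv}
(f*h)(g)=\sum_{ab=g}f(a)h(b).
\end{equation}
It is an associative algebra in which $\one_B*\one_C=\one_{BC}$ \cite{Steinberg}. In particular, $\one_{W^{-1}}*\one_W=\one_{\dom(W)}$. Taking $h=\one_{\dom(W)}$ in \eqref{conv}, the only term that can be nonzero has $a=g$ and $b=\dom(g)$. Hence
\begin{equation}\label{cut}
(f*\one_{W^{-1}}*\one_W)(g)=
\begin{cases}
f(g)&\text{if }\dom(g)\in\dom(W),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
We write $\supp(f)=\{g\in\G\mid f(g)\ne0\}$. This set is contained in a finite union of compact open bisections, so $\dom(\supp(f))$ is contained in a compact subset of $\G^{(0)}$.

\subsection{Graded groupoids and graded Steinberg algebras}

A \textit{$\Gamma$-grading} of $\G$ is a partition into clopen sets $\G_\gamma$, for $\gamma\in\Gamma$, with $\G_\gamma\G_\delta\subseteq\G_{\gamma\delta}$. It follows that $\G^{(0)}\subseteq\G_\ep$ and $(\G_\gamma)^{-1}=\G_{\gamma^{-1}}$. We say that $\G$ is \textit{strongly graded} if $\G_\gamma\G_\delta=\G_{\gamma\delta}$ for all $\gamma,\delta$.

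For ample $\G$, let $\Bco_\gamma(\G)$ be the set of compact open bisections contained in $\G_\gamma$; these cover $\G_\gamma$. The algebra $A=A_R(\G)$ is graded by
\[
A_\gamma=\Span_R\{\one_B\mid B\in\Bco_\gamma(\G)\}
\]
(see \cite[Lemma 3.1]{CS}). Indeed, the clopen sets $\G_\gamma$ divide any compact open bisection into finitely many homogeneous ones, the functions in $A_\gamma$ are supported in $\G_\gamma$, and the product formula gives $A_\gamma A_\delta\subseteq A_{\gamma\delta}$. Here $A_\gamma A_\delta$ denotes the set of finite sums of products $f*h$, with $f\in A_\gamma$ and $h\in A_\delta$.

\section{Strongly graded groupoids}\label{main}

\begin{theorem}[{\cite[Theorem 3.11]{CHR}}]\label{strong}
A $\Gamma$-graded ample groupoid $\G$ is strongly graded if and only if its Steinberg algebra $A=A_R(\G)$ is strongly graded.
\end{theorem}

\begin{proof}
($\Rightarrow$) Let $f\in A_{\gamma\delta}$. Since $\G^{(0)}\subseteq\G_{\delta^{-1}}\G_\delta$, every unit is the domain of an element of $\G_\delta$. By compactness, there are $W_1,\dots,W_n\in\Bco_\delta(\G)$ whose domains cover $\dom(\supp(f))$. Starting from $f_0=f$, define elements of $A_{\gamma\delta}$ by
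\begin{equation}\label{erase}
f_i=f_{i-1}-(f_{i-1}*\one_{W_i^{-1}})*\one_{W_i}\qquad(1\le i\le n).
\end{equation}
The factor in parentheses has degree $\gamma$, so each step subtracts an element of $A_\gamma A_\delta$. By \eqref{cut}, step $i$ replaces the value at $g$ by zero if $\dom(g)\in\dom(W_i)$, and leaves it alone otherwise. Thus $f_n=0$, and so $f\in A_\gamma A_\delta$.

($\Leftarrow$) Let $g\in\G_{\gamma\delta}$, and choose $B\in\Bco_{\gamma\delta}(\G)$ containing $g$. Since $\one_B\in A_\gamma A_\delta$ and $\one_B(g)\ne0$, we have $(f*h)(g)\ne0$ for some $f\in A_\gamma$ and $h\in A_\delta$. By \eqref{conv}, $g\in\supp(f)\supp(h)\subseteq\G_\gamma\G_\delta$.
\end{proof}

\begin{remark}
The proof is explicit. Summing \eqref{erase} writes $f$ as a sum of $n$ products:
\[
f=\sum_{i=1}^n(f_{i-1}*\one_{W_i^{-1}})*\one_{W_i}.
\]
Commutativity of $R$ plays no part, so the theorem holds for any nonzero unital coefficient ring.
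\end{remark}

The number of products in this formula cannot be reduced in general.

\begin{example}
Let $n\ge1$, and let $\G=\{0,\dots,n\}^2$ be the discrete groupoid with $(i,j)(j,l)=(i,l)$. Grade it by $\ZZ/2\ZZ$, declaring $(i,j)$ to be odd when exactly one of $i,j$ is zero. This grading is strong, and if $K$ is a field then $A_K(\G)=M_{n+1}(K)$. For $f=\sum_{i=1}^nE_{ii}$ and $W_i=\{(0,i)\}$, the proof produces $f=\sum_{i=1}^nE_{i0}E_{0i}$. In a product of two odd matrices, the block indexed by $\{1,\dots,n\}$ has rank at most one. So $f$ is not a sum of fewer than $n$ such products.
\end{example}

\section{Applications}\label{applications}

We now recover the graphical characterisations in \cite[Theorems 4.2 and 4.12]{CHR}. To test a groupoid for strong grading, we use the following variant of \cite[Lemma 3.1]{CHR}.

\begin{lemma}\label{test}
Let $\G$ be a $\Gamma$-graded groupoid, and let $S$ generate $\Gamma$ as a monoid. Then $\G$ is strongly graded if and only if $\cod(\G_\gamma)=\G^{(0)}$ for every $\gamma\in S$.
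\end{lemma}

\begin{proof}
($\Rightarrow$) This follows from $\G^{(0)}\subseteq\G_\gamma\G_{\gamma^{-1}}$.

($\Leftarrow$) If $\cod(\G_\delta)=\G^{(0)}$, then $\cod(\G_\gamma\G_\delta)=\cod(\G_\gamma)$. So the elements $\gamma$ with $\cod(\G_\gamma)=\G^{(0)}$ form a submonoid, which must be $\Gamma$. Given $g\in\G_{\gamma\delta}$, choose $a\in\G_\gamma$ with $\cod(a)=\cod(g)$. Then $g=a(a^{-1}g)\in\G_\gamma\G_\delta$.
\end{proof}

\subsection{Kumjian-Pask algebras of higher-rank graphs}

\subsubsection{Preliminaries}

Let $\Lambda$ be a finitely aligned $k$-graph, with degree functor $d:\Lambda\to\NN^k$ and range and source maps $r,s$. We refer to \cite{CP} for the definitions of these terms, of the boundary path space $\partial\Lambda$, and of the Kumjian-Pask algebra $\KP_R(\Lambda)$. Write $v\Lambda^m$ for the set of paths with range $v$ and degree $m$. The $k$-graph is \textit{row-finite} if all these sets are finite, and it has \textit{no sources} if they are all nonempty.

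If $\lambda\in\Lambda$ and $z\in\partial\Lambda$ satisfy $s(\lambda)=r(z)$, then their concatenation $\lambda z$ is a boundary path. Let $Z(\lambda)$ be the set of boundary paths of this form. A boundary path $x$ has a degree $d(x)\in(\NN\cup\{\infty\})^k$. For $n\in\NN^k$, it lies in some $Z(\lambda)$ with $d(\lambda)=n$ precisely when $n\le d(x)$. In that case $\lambda$ is unique, and we put $x(n)=s(\lambda)$. The \textit{boundary path groupoid} \cite{Yeend} is
\[
\G_\Lambda=\{(\lambda z,\,d(\lambda)-d(\mu),\,\mu z)\mid \lambda,\mu\in\Lambda,\ z\in\partial\Lambda,\ s(\lambda)=s(\mu)=r(z)\}.
\]
It is ample, with unit space $\partial\Lambda$. The morphism $(x,m,y)$ has codomain $x$, domain $y$, and degree $m\in\ZZ^k$. We need three standard facts.
\begin{enumerate}[({K}1)]
\item There is a $\ZZ^k$-graded isomorphism $\KP_R(\Lambda)\cong A_R(\G_\Lambda)$ \cite[Theorem 5.4]{CP}.
\item Every $Z(\lambda)$ is compact and open \cite[\S5]{CP}, and nonempty \cite[Lemma 5.15]{FMY}.
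\item If $\Lambda$ is row-finite with no sources, then $\partial\Lambda$ is the set $\Lambda^\infty$ of infinite paths, that is, paths of degree $(\infty,\dots,\infty)$ \cite[Proposition 2.12]{Webster}.
\end{enumerate}

\subsubsection{Strongly graded Kumjian-Pask algebras}

As in \cite{CHR}, \textit{Condition (Y)} asks that for each $x\in\Lambda^\infty$ and $m\in\NN^k$ there be $n\in\NN^k$ and $\beta\in\Lambda$ with $s(\beta)=x(n)$ and $d(\beta)=n+m$.

\begin{theorem}[{\cite[Theorem 4.12]{CHR}}]\label{KP}
For a finitely aligned $k$-graph $\Lambda$, the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $\KP_R(\Lambda)$ is strongly $\ZZ^k$-graded;
\item $\Lambda$ is row-finite, has no sources, and satisfies Condition (Y).
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\G=\G_\Lambda$. By (K1), Theorem \ref{strong}, and Lemma \ref{test}, statement (1) holds if and only if $\cod(\G_m)=\cod(\G_{-m})=\partial\Lambda$ for every $m\in\NN^k$. For such $m$, the definition of $\G$ gives
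\begin{align}
\cod(\G_m)&=\{x\in\partial\Lambda\mid m\le d(x)\},\label{plus}\\
\cod(\G_{-m})&=\{x\in\partial\Lambda\mid s(\beta)=x(d(\beta)-m)\text{ for some }\beta\in\Lambda\label{minus}\\
&\hspace{9em}\text{with }0\le d(\beta)-m\le d(x)\}.\notag
\end{align}

(1) $\Rightarrow$ (2) Fix a vertex $v$ and $m\in\NN^k$. By \eqref{plus}, every boundary path has an initial segment of degree $m$, so
\[
Z(v)=\bigsqcup_{\lambda\in v\Lambda^m}Z(\lambda).
\]
By (K2), this partitions a nonempty compact set into nonempty open sets. Hence $v\Lambda^m$ is finite and nonempty, so $\Lambda$ is row-finite with no sources. Now $\partial\Lambda=\Lambda^\infty$ by (K3), and Condition (Y) follows from \eqref{minus}.

(2) $\Rightarrow$ (1) By (K3), $\partial\Lambda=\Lambda^\infty$. So the set \eqref{plus} is all of $\partial\Lambda$, and by Condition (Y) so is the set \eqref{minus}.
\end{proof}

\subsection{Leavitt path algebras}

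Countability is part of the definition of a $k$-graph, but the proof of Theorem \ref{KP} does not use it. For a directed graph $E$ of any cardinality, (K1)--(K3) hold for the Leavitt path algebra $L_R(E)$ and the boundary path groupoid of $E$; see \cite[Example 3.2]{CS} and \cite{Rigby}. The usual convention for Leavitt path algebras interchanges $r$ and $s$, so sources become sinks. The same proof, with $k=1$, therefore shows that $L_R(E)$ is strongly $\ZZ$-graded exactly when $E$ is row-finite, has no sinks, and satisfies Condition (Y). This is \cite[Theorem 4.2]{CHR}. A proof of this case without groupoids, including an algebraic counterpart of the finiteness argument above, is given in \cite{LO}.

\end{document}
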